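\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[left=3cm,right=3cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{{\rm d}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Ancient caloric functions and volume growth]{Liouville theorems for ancient caloric functions under optimal volume and curvature conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

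\begin{document}

\begin{abstract}
We prove that nonnegative ancient solutions of the heat equation with subexponential growth are stationary on every complete manifold with at most exponential volume growth, with no assumption on the curvature. More generally, we find the sharp growth condition on the solution when the volume of balls is at most $\exp(Cr^{1+\alpha})$, or the Ricci curvature is at least $-C(1+r)^{2\alpha}$, for $0\le\alpha\le 1/3$. For $\alpha>1/3$ even bounded solutions can depend on time. The proof rests on a Widder representation, which we obtain under optimal integral conditions.
\end{abstract}

\maketitle

\section{Introduction}

A positive harmonic function on $\R^N$ is constant. The function $e^{x_N+t}$ shows that the same is not true for the heat equation, even for solutions defined at all times, so a parabolic Liouville theorem has to restrict the growth of the solution. On a manifold it also has to restrict the geometry. The purpose of this paper is to determine how much geometry is needed.

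Throughout, $M$ is a connected, complete, non-compact Riemannian manifold of dimension $N$. We fix $p\in M$ and write $\dd(x)$ for the distance from $p$, $B_r=\{\dd<r\}$, $V(r)$ for the volume of $B_r$, and $\lambda_1(M)\ge0$ for the bottom of the spectrum of $-\Delta$. An \emph{ancient caloric function} is a nonnegative solution of $\partial_tu=\Delta u$ on $M\times\,]-\infty,0[$. The notation $u\le e^{o(F)}$ means that $u\le C_\eps e^{\eps F}$ for every $\eps>0$.

In $\R^N$, Hirschman \cite{H} proved that an ancient caloric function which is subexponential at a single time is constant. When $\Ric\ge 0$, Souplet and Zhang \cite{SZ} reached the same conclusion from the bound $u\le e^{o(\dd+\sqrt{|t|})}$. In negative curvature there may be many bounded harmonic functions, and the natural conclusion is that $u$ is \emph{stationary}, that is, independent of $t$. The strongest result we know of is the following one, which was carried over to graphs of bounded geometry by Hua and Yang \cite{HY}.

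\begin{theorem}[Mosconi \cite{Mo}]\label{Moth}
Let $\Ric\ge-K$ for a constant $K\ge0$, and let $u$ be an ancient caloric function.
\begin{enumerate}
\item If $K=0$ and $u(\cdot,t_0)\le e^{o(\dd)}$ for some $t_0$, then $u$ is constant.
\item If $K>0$ and $u\le e^{o(\dd+|t|)}$, then $u$ is stationary.
\end{enumerate}
\end{theorem}

Its proof starts from the representation
\begin{equation}\label{repre}
u(x,t)=\int_\R e^{\lambda t}\,w_\lambda(x)\,d\nu(\lambda),\qquad \Delta w_\lambda=\lambda\,w_\lambda,\quad w_\lambda>0,
\end{equation}
which in $\R^N$ goes back to Widder \cite{W}. On manifolds, \eqref{repre} has been derived from a Harnack inequality $u(x,t-\tau)\le C_\tau\, u(x,t)$ with $C_\tau$ independent of $x$, see \cite{KT,P,LZ,Mo}. A constant lower bound on the Ricci curvature supplies this inequality. Some hypothesis is certainly required. Kaimanovich observed that the plane with the metric $dr^2+r^2e^{r^2}d\theta^2$, although stochastically complete, carries bounded ancient solutions which depend on time (see \cite[Section 1.2]{Le}).

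Our main result removes the curvature assumption and goes up to the critical rate of volume growth.

\begin{theorem}\label{mainth}
Let $0\le\alpha\le1/3$ and let $u$ be an ancient caloric function. Assume that for some $C>0$ one of the following holds:
\begin{enumerate}[label={\rm(\alph*)}]
\item $\log V(r)\le C\,r^{1+\alpha}$ for $r\ge1$, and $u\le\exp\big(C\,(1+\dd^{4/3}+t^2)\big)$;
\item $\Ric\ge-C\,(1+\dd)^{2\alpha}$.
\end{enumerate}
If $u(\cdot,t_0)\le e^{o(\dd^{1-\alpha})}$ for some $t_0$, then $-\lambda_1(M)\,u\le\partial_tu\le0$. If moreover $\lambda_1(M)=0$, or $u(p,t)\le e^{o(|t|)}$ as $t\to-\infty$, then $u$ is stationary.

In particular, whenever $\log V(r)\le C\,r^{1+\alpha}$ for $r\ge 1$, every ancient caloric function such that $u\le e^{o(\dd^{1-\alpha}+|t|)}$ is stationary.
\end{theorem}

Theorem \ref{Moth} is contained in case (b) with $\alpha=0$. Indeed, if $\Ric\ge0$ then $\lambda_1(M)=0$ and positive harmonic functions are constant \cite{Y}. The last statement with $\alpha=0$ shows that in Theorem \ref{Moth}(2) the curvature bound can be replaced by its consequence $V(r)\le e^{Cr}$.

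Most of the work lies in proving \eqref{repre} without a uniform Harnack inequality.

\begin{theorem}\label{repth}
Let $u\not\equiv0$ be an ancient caloric function. Assume one of the following.
\begin{enumerate}
\item[{\rm(G)}] There is a positive nondecreasing function $f$ such that
\[
\int^{\infty}\Big(\frac r{f(r)}\Big)^3dr=\infty,\qquad
\int_{-r^2/f(r)}^0\int_{B_r}u^2\,dx\,dt\le e^{f(r)}\quad\text{for large $r$}.
\]
\item[{\rm(R)}] $\Ric\ge-K(\dd)$ for a nondecreasing $K:[0,\infty[\,\to[1,\infty[$ such that
\[
\int^\infty K(r)^{-3/2}\,dr=\infty.
\]
\end{enumerate}
Then \eqref{repre} holds for a probability measure $\nu$ on $\R$ and a measurable family $w_\lambda$, defined for $\nu$-a.e.\ $\lambda$.
\end{theorem}

\begin{corollary}\label{bounded}
If {\rm(R)} holds, or if
\begin{equation}\label{vol}
\int^\infty\Big(\frac{r}{\log(2+V(r))}\Big)^3dr=\infty,
\end{equation}
then every bounded ancient solution of the heat equation on $M$ is stationary.
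\end{corollary}

Without the cube, \eqref{vol} is Grigor'yan's test for stochastic completeness, and (G) is related in the same way to his uniqueness class \cite[Theorems 11.8 and 11.9]{G}. The next statement shows that the integral tests, the range of $\alpha$ and the two little-$o$ conditions are optimal.

\begin{theorem}\label{sharp}
Let $N\ge2$. In each of the following cases there is a complete rotationally symmetric metric on $\R^N$ with the stated properties.
\begin{enumerate}
\item Let $f>0$ be smooth, increasing and convex, with $\int^\infty(r/f)^3dr<\infty$. Then $V=e^f$ for large $r$, and the heat equation has a bounded positive solution on $M\times\R$ which is periodic in time and not stationary.
\item Let $K\ge1$ be nondecreasing, with $\int^\infty K^{-3/2}dr<\infty$. Then $\Ric\ge-K(\dd)$, and there is a solution as in {\rm(1)}.
\item Let $0\le\alpha\le1/3$. Then $\Ric\ge-(1+\dd)^{2\alpha}$, hence $\log V(r)\le Cr^{1+\alpha}$ for $r\ge1$, and for every $\eps>0$ there are non-stationary ancient caloric functions $u_1\le e^{\eps\,\dd^{1-\alpha}}$ and $u_2\le e^{\eps|t|}$.
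\end{enumerate}
\end{theorem}

By (2), Theorem \ref{mainth} fails for every $\alpha>1/3$, even for bounded $u$. The functions $u_2$ show that the condition in time cannot in general be omitted. Remark \ref{finalR} shows that in (a) some a priori bound on $u$ is needed.

We add a few words on related work and on the method. Corollary \ref{bounded} amounts to the equality of the tail and invariant $\sigma$-fields of Brownian motion. Under uniform curvature bounds this is due to Varopoulos and Kaimanovich, see \cite[Section 1.3]{Le}. The tail $\sigma$-field of one-dimensional diffusions was described in \cite{FO,R}. A cubic integral test appears in the work of Burdzy and Salisbury \cite{BS}, who determine when a minimal harmonic function on a thin Euclidean tube stays minimal as a parabolic function. The examples in Theorem \ref{sharp}(1)--(2) are instances of this one-dimensional phenomenon. Our contribution is the positive direction on arbitrary manifolds.

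To prove it, we multiply $u$, run backwards in time, by a forward solution $h$. The product is the density of a Doob transform, or Schr\"odinger bridge \cite{L}. We show that the distribution of $\partial_s\log h$ under this density converges, along suitable times $s$, to the measure representing $u$. The error is controlled by a dissipation, which has finite integral, times a kinetic energy, which we estimate through the entropy. The idea that the precision of a diffusion as a clock is limited by its entropy production is borrowed from the thermodynamic uncertainty relations, see \cite{DS}. No result from these works is used.

\section{Proof of the main results}

Let $P_s$ be the minimal heat semigroup of $M$. It is symmetric, has a positive kernel, and satisfies
\begin{equation}\label{minimal}
P_s\,u(\cdot,t-s)\le u(\cdot,t),\qquad s>0,\ t<0,
\end{equation}
for every ancient caloric $u$. We recall three known facts. The first two are Theorems 12.3 and 11.9 of \cite{G}, and the third is a special case of \cite[Theorem 1.2]{LY}.

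\begin{proposition}[Davies--Gaffney estimate]\label{DG}
If $\varphi\in C_c^\infty(M)$ and the set $E$ lies at distance at least $R$ from $\supp\varphi$, then $\int_E(P_s\varphi)^2\le e^{-R^2/(2s)}\int_M\varphi^2$.
\end{proposition}

\begin{proposition}[Grigor'yan's uniqueness class]\label{uniq}
Let $w$ solve the heat equation on $M\times\,]0,T[$ with zero initial datum. Suppose that $\int_0^T\int_{B_r}w^2\le e^{F(r)}$ for all $r>0$, where $F$ is positive, increasing and $\int^\infty r/F(r)\,dr=\infty$. Then $w\equiv0$.
\end{proposition}

\begin{proposition}[Local Li--Yau estimate]\label{LYp}
Let $w>0$ solve the heat equation on $M\times\,]0,T[$, and let $\Ric\ge-\kappa$ on the unit ball around $y$, with $\kappa\ge1$. Then at $(y,s)$
\[
|\nabla\log w|^2\le2\,\partial_s\log w+C_N\,(\kappa+1/s).
\]
\end{proposition}

A finite function $Z$ on an open interval will be called a \emph{Laplace transform} if $Z(t)=\int_\R e^{\lambda t}dm(\lambda)$ for a nonnegative measure $m$. We use two standard properties.
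\begin{enumerate}[label=(L\arabic*)]
\item A measure, possibly signed, is determined by its transform on any open interval where the integral converges absolutely.
\item A finite pointwise limit of Laplace transforms $Z_n$ is a Laplace transform, and the measures $m_n$ converge vaguely to that of the limit.
\end{enumerate}
Property (L2) follows from (L1) and Helly's theorem, since for $t'<t<t''$ there is $c>0$ with $\int_{|\lambda|>L}e^{\lambda t}dm_n\le e^{-cL}(Z_n(t')+Z_n(t''))$.

\medskip

Until the end of Lemma \ref{lemmaR}, $u$ is a \emph{strictly positive} ancient caloric function. We fix $J=[t_1,t_2]$ with $t_1<t_2<0$, and $\varphi=\eta^4$ with $0\not\equiv\eta\in C_c^\infty(M)$, and we set
\[
Z(t)=\int_M\varphi\,u(\cdot,t).
\]
Constants $C$ may depend on $M,u,J,\eta$. For $y\in M$, $s>0$ and $t\in J$ define
\begin{gather*}
h(y,s)=P_s\varphi(y),\qquad U(y,s,t)=u(y,t-s),\qquad\rho=h\,U,\\
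\ell=\log(U/h),\qquad v=\nabla\ell,\qquad g=\partial_s\log h,\qquad
\av{F}_s=\int_J\int_MF\,\rho\,dy\,dt.
\end{gather*}
Note that $g$ does not depend on $t$. Since $\dv(\rho v)=h\,\Delta U-U\Delta h$, we have
\begin{equation}\label{cont}
\partial_s\rho=-\dv(\rho\,v),\qquad \partial_t\rho=g\,\rho+\dv(\rho\,v).
\end{equation}
Write $\Delta\varphi=\eta^2\xi$, where $\xi=4\eta\Delta\eta+12|\nabla\eta|^2$. Then $\partial_sh=P_s(\eta^2\xi)$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
h\,g^2\le P_s(\xi^2).
\end{equation}
By \eqref{minimal} and the symmetry of $P_s$, it follows that
\begin{equation}\label{moments}
\int_M\rho\,dy\le Z(t),\qquad \av{g^2}_s\le C_0:=\int_J\int_M\xi^2u\,dy\,dt.
\end{equation}
A \emph{cut-off} will be a compactly supported Lipschitz function $\zeta:M\to[0,1]$ which equals $1$ on $\supp\varphi$.

\begin{lemma}\label{criterion}
Suppose that for every $\eps>0$ there are a set $I\subseteq\N$, cut-offs $\zeta_k$ and numbers $E_k>0$, $k\in I$, such that
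\begin{equation}\label{hyp}
\int_0^{2^{k+1}}\av{|\nabla\zeta_k|\,|v|}_s\,ds\le\eps,\qquad
\int_{2^k}^{2^{k+1}}\av{\zeta_k|v|^2}_s\,ds\le E_k,\qquad
\sum_{k\in I}\frac{4^k}{E_k}=\infty.
\end{equation}
Then $Z$ is a Laplace transform on $]t_1,t_2[$.
\end{lemma}

\begin{proof}
\emph{Step 1: no mass is lost.} By \eqref{cont}, $\frac d{ds}\av{\zeta_k}_s=\av{\nabla\zeta_k\cdot v}_s$. Moreover $\av{\zeta_k}_s\to\int_JZ$ as $s\to0$. Hence
\begin{equation}\label{mass}
\av{\zeta_k}_s\ge\int_JZ\,dt-\eps\qquad\text{for }0<s\le2^{k+1}.
\end{equation}
Since $I$ is infinite and $\eps$ is arbitrary, \eqref{moments} and \eqref{mass} give $\av1_s=\int_JZ$ for every $s>0$. Let $0<s<S$. By \eqref{minimal}, $P_{S-s}U(\cdot,S,t)\le U(\cdot,s,t)$. The integrals of the two sides against $h(y,s)\,dy\,dt$ are $\av1_S$ and $\av1_s$, which are equal. As $h>0$,
\begin{equation}\label{invariant}
P_{S-s}U(\cdot,S,t)=U(\cdot,s,t)\qquad\text{a.e.\ in }M\times J.
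\end{equation}

\emph{Step 2: the dissipation is finite.} Both $h$ and $hg$ solve the heat equation, so $(\partial_s-\Delta)(hg^2)=-2h|\nabla g|^2$. By \eqref{CS}, the function $P_s(\xi^2)-hg^2$ is therefore a nonnegative solution of the heat equation with source $2h|\nabla g|^2$. Compare it with the solution having the same source and zero initial and boundary data on $\Omega\times[\delta,S]$, where $\Omega$ is smooth and bounded. Letting $\Omega\uparrow M$ and $\delta\downarrow0$, we get
\[
2\int_0^SP_{S-s}\big(h|\nabla g|^2(\cdot,s)\big)\,ds\le P_S(\xi^2).
\]
Multiply by $U(\cdot,S,t)$ and integrate over $M\times J$. By symmetry, \eqref{invariant} and \eqref{minimal}, we obtain $2\int_0^S\av{|\nabla g|^2}_sds\le C_0$ for all $S$. Thus
\[
\sum_k D_k<\infty,\qquad\text{where}\quad D_k=\int_{2^k}^{2^{k+1}}\av{|\nabla g|^2}_s\,ds.
\]

\emph{Step 3: choice of times.} Fix $\eps$. As $\sum_{k\in I}4^k/E_k$ diverges and $\sum D_k$ converges, there is $k\in I$ with $D_kE_k\le\eps^24^k$. By \eqref{hyp} and the Cauchy--Schwarz inequality,
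\[
2^{-k}\int_{2^k}^{2^{k+1}}\av{|v|\,(\zeta_k|\nabla g|+|\nabla\zeta_k|)}_s\,ds\le2\eps.
\]
Taking $\eps=1/n$ and recalling \eqref{mass}, we find times $s_n$ and cut-offs $\bar\zeta_n$ such that
\begin{equation}\label{good}
\av{|v|\,(\bar\zeta_n|\nabla g|+|\nabla\bar\zeta_n|)}_{s_n}\to0,\qquad \av{\bar\zeta_n}_{s_n}\to\int_JZ\,dt.
\end{equation}

\emph{Step 4: passage to the limit.} Define measures $\mu_n$ on $\R\times J$ by
\[
\int\Theta(\lambda,t)\,d\mu_n=\av{\bar\zeta_n\,\Theta(g,t)}_{s_n}.
\]
By \eqref{moments} their masses and second moments are bounded, so a subsequence converges narrowly to some $\mu\ge0$. The marginal of $\mu_n$ on $J$ is at most $Z\,dt$, and its mass tends to $\int_JZ$. Hence the marginal of $\mu$ on $J$ is $Z\,dt$.

For $\Theta\in C_c^\infty(\R\times\,]t_1,t_2[)$, the second identity in \eqref{cont} gives
\[
\int(\partial_t\Theta+\lambda\Theta)\,d\mu_n=\big\langle v\cdot\nabla\big(\bar\zeta_n\,\Theta(g,t)\big)\big\rangle_{s_n},
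\]
which tends to $0$ by \eqref{good}. So $\partial_t(e^{-\lambda t}\mu)=0$ in the sense of distributions, that is, $d\mu=e^{\lambda t}\,dm(\lambda)\,dt$ for a nonnegative measure $m$. Taking marginals, $Z(t)=\int e^{\lambda t}dm$ for a.e.\ $t\in J$. The right hand side is convex in $t$, hence finite and continuous on $]t_1,t_2[$, and equality holds on this whole interval.
\end{proof}

We now check \eqref{hyp} under each of the two assumptions. Observe first that, for $f$ positive and nondecreasing,
\begin{equation}\label{plusr}
\int^\infty\Big(\frac r{f(r)}\Big)^3dr=\infty\quad\Longrightarrow\quad\int^\infty\Big(\frac r{f(r)+r}\Big)^3dr=\infty.
\end{equation}
This is clear if $f(r)\ge r$ for all large $r$. Otherwise $f(r_n)\le r_n$ for some $r_n\to\infty$, and the second integrand is at least $1/64$ on each $[r_n/2,r_n]$.

\begin{lemma}\label{lemmaG}
If {\rm(G)} holds, then so does the hypothesis of Lemma \ref{criterion}.
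\end{lemma}

\begin{proof}
By \eqref{plusr} we may suppose that $f(r)\ge r$. Let $r\ge1$ be so large that the bound in (G) holds and $\supp\varphi\subseteq B_{r/4}$. Write $f=f(r)$ and suppose that $S$ satisfies
\begin{equation}\label{S}
|t_1|\le S\le\frac{r^2}{256\,f}.
\end{equation}
The constants below do not depend on $r$ or $S$. For $0<s\le2S$, (G) and Proposition \ref{DG} give
\begin{equation}\label{L2}
\int_J\int_{B_r}U^2\le e^f,\qquad\int_J\int_{M\setminus B_{r/2}}h^2\le C\,e^{-r^2/(32s)}\le C\,e^{-4f}.
\end{equation}
Let $\chi=\min\{1,(2-2\dd/r)_+\}$. From $1+\ell^2\le C(e^{\ell/2}+e^{-\ell/2})$, H\"older's inequality and \eqref{L2}, we get
\begin{equation}\label{annulus}
\av{|\nabla\chi|^2(1+\ell^2)}_s\le\frac C{r^2}\int_J\int_{B_r\setminus B_{r/2}}\big(U^{3/2}h^{1/2}+U^{1/2}h^{3/2}\big)\le\frac C{r^2}\,e^{-f/4}.
\end{equation}

Next we compute the evolution of the entropy $\rho\ell$. We have
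\[
\ell\,\partial_s\rho=-\dv(\rho\ell v)+\rho|v|^2,\qquad
\rho\,\partial_s\ell=-h\Delta U-U\Delta h=-\Delta\rho+2\nabla h\cdot\nabla U,
\]
and $4\nabla h\cdot\nabla U=\rho\,(|\nabla\log\rho|^2-|v|^2)$. Therefore
\[
\partial_s(\rho\ell)+\dv(\rho\ell v+\nabla\rho)=\tfrac12\,\rho\,Q,\qquad Q:=|v|^2+|\nabla\log\rho|^2.
\]
We test this with $\chi^2$. Since $|\ell v+\nabla\log\rho|^2\le(1+\ell^2)\,Q$, Young's inequality yields
\begin{equation}\label{entropy}
\frac d{ds}\av{\chi^2\ell}_s\ge\frac14\av{\chi^2Q}_s-4\av{|\nabla\chi|^2(1+\ell^2)}_s.
\end{equation}
From $\log x\le x$ we get $-\rho\ell\le h^2$ and $\rho\ell\le f\rho+e^{-f}U^2$. By \eqref{moments} and \eqref{L2}, it follows that
\[
-|J|\int_M\varphi^2\le\av{\chi^2\ell}_s\le f\int_JZ\,dt+1,\qquad 0<s\le2S.
\]
Integrating \eqref{entropy} and using \eqref{S} and \eqref{annulus}, we arrive at
\begin{equation}\label{energy}
\int_0^{2S}\av{\chi^2|v|^2}_s\,ds\le Cf.
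\end{equation}
The Cauchy--Schwarz inequality and \eqref{annulus} then give
\begin{equation}\label{flux}
\int_0^{2S}\av{|\nabla\chi^2|\,|v|}_s\,ds\le C\Big(\frac{fS}{r^2}\,e^{-f/4}\Big)^{1/2}\le C\,e^{-r/8}.
\end{equation}

It remains to choose the scales. Let $T_j=4^j/(256\,f(2^j))$. As $f$ is nondecreasing, the integral condition in (G) implies $\sum_jT_j^3\,4^{-j}=\infty$. Given $\eps$, take $j_0$ such that every $r\ge2^{j_0}$ is large in the above sense and makes the right hand side of \eqref{flux} at most $\eps$. Take $k_0\in\N$ with $2^{k_0}\ge|t_1|$. Let $I$ be the set of those $k\ge k_0$ for which
\[
\mathcal J_k=\{j\ge j_0:\ 2^k\le T_j<2^{k+1}\}
\]
is nonempty, and let $j(k)=\min\mathcal J_k$. The indices with $j<j_0$ or $T_j<2^{k_0}$ contribute a finite amount to $\sum_jT_j^34^{-j}$, while those in $\mathcal J_k$ contribute at most $C\,8^k4^{-j(k)}$. Hence
\[
\sum_{k\in I}8^k\,4^{-j(k)}=\infty.
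\]
For $k\in I$, the pair $r=2^{j(k)}$, $S=2^k$ satisfies \eqref{S}. In particular $f(r)\le4^{j(k)}2^{-k}$. By \eqref{energy} and \eqref{flux}, condition \eqref{hyp} holds with $\zeta_k=\chi^2$ and $E_k=C\,4^{j(k)}2^{-k}$.
\end{proof}

\begin{lemma}\label{lemmaR}
If {\rm(R)} holds, then so does the hypothesis of Lemma \ref{criterion}.
\end{lemma}

\begin{proof}
Let $\kappa(r)=\int_{r+1}^{r+2}K$. This function is continuous, nondecreasing and at least $1$, and $\int^\infty\kappa^{-3/2}=\infty$. Moreover $\Ric\ge-\kappa(\dd(y))$ on the unit ball around any $y$. Proposition \ref{LYp}, applied to $u$ and to $h$, gives
\[
|v|^2\le2|\nabla\log U|^2+2|\nabla\log h|^2\le4\,\partial_t\log U+4g+C\,\kappa(\dd)\,(1+1/s).
\]
Multiply by $\rho/\kappa(\dd)$ and integrate, first in $t$ and then in $y$. Since $\int_J\rho\,\partial_t\log U\,dt\le\rho(y,s,t_2)$, the bounds \eqref{moments} give
\begin{equation}\label{speed}
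\av{|v|^2/\kappa(\dd)}_s\le4Z(t_2)+4\av{|g|}_s+C\,(1+1/s)\le C\,(1+1/s).
\end{equation}

Let $\supp\varphi\subseteq B_{r_0}$. Set $\sigma(r)=0$ for $r\le r_0$ and $\sigma(r)=\int_{r_0}^r\kappa^{-1/2}$ for $r\ge r_0$, so that $\sigma(r)\to\infty$. For $L\ge1$ and $k\in I=\N$, define $R_k$ by $\sigma(R_k)=L\,2^k$ and let
\[
\zeta_k=\Big(1-\frac{\sigma(\dd)}{L\,2^k}\Big)_+.
\]
By \eqref{speed} and the Cauchy--Schwarz inequality,
\[
\int_0^{2^{k+1}}\av{|\nabla\zeta_k|\,|v|}_s\,ds\le\frac C{L\,2^k}\int_0^{2^{k+1}}(1+s^{-1/2})\,ds\le\frac CL,
\]
which is at most $\eps$ for large $L$. As $\zeta_k$ vanishes outside $B_{R_k}$, \eqref{speed} also gives the second condition in \eqref{hyp}, with $E_k=C\,2^k\kappa(R_k)$. Finally,
\[
\int_{R_k}^{R_{k+1}}\kappa^{-3/2}\,dr\le\frac{\sigma(R_{k+1})-\sigma(R_k)}{\kappa(R_k)}=C\,L\,\frac{4^k}{E_k},
\]
and summing over $k$ proves the third condition.
\end{proof}

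\begin{proof}[Proof of Theorem \ref{repth}]
We first show that $u(x,\cdot)$ is a Laplace transform on $]-\infty,0[$ for every $x$. Suppose that $u>0$. By the three lemmas and (L1), $\int_M\eta^4u(\cdot,t)$ is a Laplace transform on $]-\infty,0[$ for every $\eta$. Letting $\eta^4$ concentrate at $x$, the claim follows from (L2).

Suppose instead that $u$ vanishes somewhere. Under (R), we apply the above to $u+\delta$ and let $\delta\downarrow0$, using (L2) again. Under (G), this case does not occur. Indeed, if $u(x,\tau)=0$, then $u=0$ for $t\le\tau$ by the strong minimum principle. The integral condition provides $r_n\to\infty$ with $r_n^2/f(r_n)\to\infty$. Hence
\[
F(r)=r+\log_+\int_\tau^0\int_{B_r}u^2
\]
is finite and satisfies $F(r_n)\le r_n^2$ for large $n$. This forces $\int^\infty r/F=\infty$, and Proposition \ref{uniq} gives $u\equiv0$, which was excluded.

Thus $u(x,t)=\int e^{\lambda t}dm_x(\lambda)$, and $x\mapsto m_x$ is vaguely continuous by (L2). To pass to eigenfunctions we use (L1), as in \cite{LZ}. Since $u\not\equiv0$, we have $u(\cdot,-1)\not\equiv0$, and we can pick a continuous $\omega>0$ with $\int_M\omega\,u(\cdot,-1)=1$. Then $\omega(x)e^{-\lambda}dm_x(\lambda)\,dx$ is a probability measure on $M\times\R$. Disintegrate it as $d\pi_\lambda(x)\,d\nu(\lambda)$, where $\nu$ and the $\pi_\lambda$ are probability measures, and set $W_\lambda=e^\lambda\omega^{-1}\pi_\lambda$. For $\phi\in C_c^\infty(M)$ and $t<0$,
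\[
0=\int_M(u\,\Delta\phi-\phi\,\partial_tu)\,dx=\int_\R e^{\lambda t}\int_M(\Delta\phi-\lambda\phi)\,dW_\lambda\,d\nu,
\]
with absolute convergence. By (L1) the inner integral vanishes for $\nu$-a.e.\ $\lambda$. Using a countable dense family of test functions, we see that $\Delta W_\lambda=\lambda W_\lambda$ in distributions for $\nu$-a.e.\ $\lambda$. For such $\lambda$, elliptic regularity and the strong minimum principle give $dW_\lambda=w_\lambda\,dx$, with $w_\lambda$ smooth and positive. The function $(\lambda,x)\mapsto w_\lambda(x)$ is measurable, being a limit of local averages of $W_\lambda$.

Since $\int_M\omega\,w_\lambda=e^\lambda$, interior estimates show that
\begin{equation}\label{locb}
\{w_\lambda:|\lambda|\le L\}\ \text{ is bounded in $C^\infty_{\rm loc}(M)$ for every $L$}.
\end{equation}
So, for $\theta\in C_c(\R)$, both $\int\theta\,dm_x$ and $\int\theta\,w_\lambda(x)\,d\nu$ are continuous in $x$. They agree almost everywhere, hence everywhere. This gives $dm_x=w_\lambda(x)\,d\nu$ for all $x$, which is \eqref{repre}.
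\end{proof}

We next need a lower bound for the growth of eigenfunctions that does not rely on Laplacian comparison. Sharp lower bounds for their $L^q$ norms are known, see \cite{ACR} and the references there. The following lemma uses the same Caccioppoli argument, with $q$ depending on the radius.

\begin{lemma}\label{growth}
Let $z>0$ be smooth and satisfy $\Delta z\ge\lambda z$ with $\lambda>0$. Suppose that $z\le C\,e^{a(r)}$ on $B_r$ for large $r$, where $a(r)\to\infty$. Then
\begin{equation}\label{Lambda}
\lambda\le\Lambda(a):=\liminf_{r\to\infty}\frac{a(r)\,\big(a(r)+\log V(r)\big)}{r^2}.
\end{equation}
\end{lemma}

\begin{proof}
Adding a constant to $a$ does not change $\Lambda(a)$. So we may assume that $z\ge1$ on $B_1$ and $z\le e^{a(r)}$ on $B_r$, and also that $\Lambda(a)<\infty$. Let $\gamma>0$ and $q=1+\gamma^2/\lambda$. For $\chi$ Lipschitz with compact support, testing with $\chi^2z^{q-1}$ and applying Young's inequality gives $\lambda\int\chi^2z^q\le(q-1)^{-1}\int|\nabla\chi|^2z^q$, that is,
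\[
\gamma^2\int_M\chi^2z^q\le\int_M|\nabla\chi|^2z^q.
\]
Take $\chi=e^{-\gamma(\dd-1)_+}$ on $B_{r-1}$ and $\chi=e^{-\gamma(r-2)}(r-\dd)_+$ outside. The contributions of $B_{r-1}\setminus B_1$ to the two sides cancel, and we are left with
\[
\gamma^2\,V(1)\le e^{-2\gamma(r-2)+q\,a(r)}\,V(r).
\]
With $\gamma=\lambda(r-2)/a(r)$ this reads
\[
\lambda\,(r-2)^2\le a(r)\,\big(a(r)+\log V(r)-\log(\gamma^2V(1))\big).
\]
Along a sequence realizing $\Lambda(a)$ we have $a(r)=O(r)$, so $\gamma$ stays away from zero. Dividing by $r^2$ and passing to the limit gives \eqref{Lambda}.
\end{proof}

\begin{corollary}\label{support}
In the setting of Theorem \ref{repth}, fix $t_0<0$ and let
\[
a(r)=\log\Big(r+\sup_{B_r}u(\cdot,t_0)\Big),\qquad b=\liminf_{t\to-\infty}\frac{\log u(p,t)}{|t|}.
\]
Then $-\min\{b,\lambda_1(M)\}\,u\le\partial_tu\le\Lambda(a)\,u$.
\end{corollary}

\begin{proof}
By \eqref{repre} it suffices to prove that $-\min\{b,\lambda_1(M)\}\le\lambda\le\Lambda(a)$ for $\nu$-a.e.\ $\lambda$.

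Testing $\Delta w_\lambda=\lambda w_\lambda$ with $\phi^2/w_\lambda$, where $\phi\in C_c^\infty(M)$, gives $-\lambda\int\phi^2\le\int|\nabla\phi|^2$. Hence $\lambda\ge-\lambda_1(M)$. If $\nu(]-\infty,\lambda'])>0$, then $u(p,t)\ge c\,e^{\lambda't}$ for all $t<0$ and some $c>0$, so that $\lambda'\ge-b$.

Finally, let $\nu([\lambda',\lambda''])>0$ with $0<\lambda'<\lambda''$, and set $z=\int_{[\lambda',\lambda'']}w_\lambda\,d\nu$. This function is positive, and smooth by \eqref{locb}. It satisfies $\Delta z\ge\lambda'z$ and $z\le C\,u(\cdot,t_0)$. Lemma \ref{growth} gives $\lambda'\le\Lambda(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainth}]
We may assume $u\not\equiv0$.

\emph{Case} (a). Let $f(r)=L\,r^{4/3}$ with $L\ge1$. Then $\int^\infty(r/f)^3=\infty$ and $r^2/f(r)\le r^{2/3}$. On $B_r\times\,]-r^{2/3},0[$ we have $u\le\exp(3Cr^{4/3})$ for $r\ge1$, and $V(r)\le\exp(Cr^{4/3})$. So (G) holds if $L$ is large.

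\emph{Case} (b). Condition (R) holds because $3\alpha\le1$. Bishop's volume comparison in $B_r$ gives $\log V(r)\le C'r^{1+\alpha}$ for $r\ge1$.

In both cases Corollary \ref{support} applies with $a(r)=o(r^{1-\alpha})$, and the volume bound gives $\Lambda(a)=0$. Hence $-\lambda_1(M)\,u\le\partial_tu\le0$. If $u(p,t)\le e^{o(|t|)}$, then $b\le0$, so that $\partial_tu\ge0$ as well. The last statement follows from case (a), since $u\le e^{o(\dd^{1-\alpha}+|t|)}$ implies all the conditions imposed on $u$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bounded}]
After an affine change, $0<u\le1$. If \eqref{vol} holds, then (G) holds with $f(r)=r+\log(2+V(r))$, by \eqref{plusr}. Moreover $\log V(r)\le r^{3/2}$ along a divergent sequence of radii, for otherwise the integral in \eqref{vol} would converge. If (R) holds, then for the same reason $K(r)\le r$ along a divergent sequence, and volume comparison gives $\log V(r)\le Cr^{3/2}$ there. In both cases Corollary \ref{support} applies with $a(r)\le\log(r+1)$, $\Lambda(a)=0$ and $b\le0$.
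\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Consider a metric $dr^2+\psi(r)^2d\theta^2$ on $\R^N$, with $p$ the origin. Let $A=V'=c_N\psi^{N-1}$ and $\Gamma=V/A$. For $\lambda\in\mathbb C$, the radial solution of $\Delta w=\lambda w$ with $w(0)=1$ is determined by
\begin{equation}\label{radial}
w'(r)=\frac\lambda{A(r)}\int_0^rA\,w.
\end{equation}
Suppose that $A'/A\ge\beta$ on $[r_0,\infty[$, with $\beta$ positive and nondecreasing. For $r_0\le\tau\le r$ we then have $V(r)\le V(\tau)+A(r)/\beta(\tau)$. Taking $\tau=r_0$ shows that $\Gamma$ is bounded. Taking $\tau=r/2$, and using $A(r)\ge e^{\beta(r_0)r/2}A(r/2)$, gives the first of the inequalities
\begin{equation}\label{model}
\Gamma(r)\le C\,e^{-cr}+\frac1{\beta(r/2)},\qquad\int_r^\infty\frac1A\le\frac1{\beta(r)A(r)},\qquad r\ge2r_0.
\end{equation}
The second one follows from $1/A\le A'/(\beta A^2)$.

We claim that a solution as in (1) exists as soon as $\int^\infty\beta^{-3}<\infty$. Take $\lambda=i$. Then $\Delta|w|^2=2|w'|^2$, so $|w|$ is nondecreasing, and \eqref{radial} gives $|w'|\le\Gamma\,|w|$. Therefore
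\[
(\log|w|^2)'(r)\le\frac2{A(r)}\int_0^rA\,\Gamma^2.
\]
By Fubini's theorem and \eqref{model}, $\log|w|^2\le C+2\int_{2r_0}^\infty\Gamma^2/\beta$. This is finite by H\"older's inequality, because $\Gamma^3$ and $\beta^{-3}$ are integrable at infinity. Thus ${\rm Re}\,(e^{it}w)$ is a bounded, time-periodic solution which equals $\cos t$ at $p$. Adding a constant makes it positive, and the claim is proved.

(1) Choose a smooth $\psi$, positive for $r>0$, with $\psi(r)=r$ near $0$ and $V=e^f$ for large $r$. For such $r$ we have $A'/A=f'+f''/f'\ge f'$, and convexity gives $f'\ge f/(2r)$. The claim applies with $\beta=f'$.

(2) Extend $K$ by $K(0)$ to negative $r$ and convolve it with a smooth probability density supported in $[1,2]$. The result $\tilde K$ is smooth, nondecreasing and constant near $0$, and $K(r-2)\le\tilde K(r)\le K(r)$. Let $k^2=\tilde K/(N-1)$ with $k>0$, and solve $\psi''=k^2\psi$, $\psi(0)=0$, $\psi'(0)=1$. Then
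\[
(\psi')^2-1=2\int_0^rk^2\psi\psi'\le k^2\psi^2.
\]
So the sectional curvatures $-\psi''/\psi$ and $(1-(\psi')^2)/\psi^2$ are at least $-k^2$, and $\Ric\ge-K(\dd)$. The positive function $y=\psi'/\psi$ solves $y'=k^2-y^2$. Comparison on $[r-1,r]$ gives $y(r)\ge k(r-1)\tanh k(r-1)$. The claim applies with $\beta(r)=c\sqrt{K(r-3)}$.

(3) Use the metric just constructed, with $K(r)=(1+r)^{2\alpha}$. By \eqref{model}, $\Gamma\le C(1+r)^{-\alpha}$. For $\lambda>0$, \eqref{radial} shows that $w$ is positive and increasing, with $w'\le\lambda\Gamma w$. Thus $w\le\exp(C\lambda r^{1-\alpha})$, and we take $u_1=e^{\lambda t}w$ with $\lambda$ small.

Since $\Delta r=A'/A\ge c>0$ for all $r>0$, we have $\lambda_1(M)\ge c^2/4$. Let $-\min\{\eps,\lambda_1(M)\}<\lambda<0$. Then $w$ has no zeros, for otherwise $-\lambda$ would be a Dirichlet eigenvalue of a ball. By \eqref{radial}, $0<w\le1$, and we take $u_2=e^{\lambda t}w$.
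\end{proof}

\begin{remark}
Corollary \ref{support} is also a quantitative form of Theorem \ref{mainth}. Assume (G) or (R), and let $H=\liminf_{r\to\infty}r^{-1}\log V(r)$ be finite. If $u(\cdot,t_0)\le e^{\sigma\dd+o(\dd)}$ with $\sigma\ge0$, then
\[
\partial_tu\le\sigma\,(\sigma+H)\,u.
\]
When $H=(N-1)\sqrt\kappa$, the positive root of $\sigma(\sigma+H)=\lambda$ is the minimal growth rate of positive $\lambda$-eigenfunctions found in \cite{Mo} under $\Ric\ge-(N-1)\kappa$. That rate therefore follows from the volume growth alone.
\end{remark}

\begin{remark}\label{finalR}
The a priori bound on $u$ in Theorem \ref{mainth}(a) cannot simply be removed, even when $M$ has finite volume. Take a model with $A(r)=e^{-r^3}$ for large $r$, and let $w$ be given by \eqref{radial} with $\lambda=1$. For large $r$, the function $y=w'/w>0$ solves $y'=1+3r^2y-y^2$. Hence $(y/r^2)'\ge y/r^2$ wherever $y\le2r^2$, and so $y\ge2r^2$ eventually.

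The area function $\tilde A=w^2A$ of the weighted model $(M,w^2dx)$ then satisfies $\tilde A'/\tilde A\ge r^2$ for large $r$. As in \eqref{model}, the ratio of weighted volume to weighted area is $O(r^{-2})$, hence integrable at infinity. By \cite[Example 11.11]{G} the weighted model is stochastically incomplete, that is, its heat semigroup satisfies $\tilde P_s1<1$. Set $u=0$ for $t\le-1$ and $u=e^t\,w\,(1-\tilde P_{t+1}1)$ for $t>-1$. This is a non-stationary ancient caloric function on $M$, and it satisfies both little-$o$ conditions with $t_0=-2$.
\end{remark}

\end{document}
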